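\documentclass[a4paper,12pt]{article}

\usepackage[french,english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=2.5cm,vmargin=30mm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathsf{H}}
\def\VV{\mathsf{V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{The completely divergent directions\\ of the wind-tree table $T(1/2,1/2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The wind-tree table $T(1/2,1/2)$ is the plane with a square obstacle of side $1/2$ at each integer point. Its billiard flow is recurrent in almost every direction, but V.~Delecroix found directions in which every trajectory goes to infinity. We determine all irrational directions with this property: a continued fraction expansion of the slope must eventually avoid an explicit list of words. In every other irrational direction a residual set of trajectories is recurrent. For a quadratic slope, either every trajectory diverges or almost every trajectory is recurrent. The Hausdorff dimension of the set of non-recurrent directions is the exponent of convergence of an explicit series, and is at least $4/5$. The proofs rest on a hexagonal symmetry of the dynamics which is not a symmetry of the table.

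\medskip
\begin{otherlanguage}{french}
\begin{center}\textbf{R\'esum\'e}\end{center}
Nous d\'eterminons toutes les directions irrationnelles dans lesquelles chaque trajectoire du billard $T(1/2,1/2)$ part \`a l'infini. Le crit\`ere est une liste explicite de mots interdits dans un d\'eveloppement en fraction continue de la pente. Il fournit aussi la dimension de Hausdorff de l'ensemble des directions non r\'ecurrentes. Les preuves reposent sur une sym\'etrie hexagonale cach\'ee.
\end{otherlanguage}
\end{abstract}

\section{Introduction}
In the wind-tree model of P.~and T.~Ehrenfest~\cite{EE}, a point particle bounces elastically among parallel rectangular obstacles. J.~Hardy and J.~Weber~\cite{HW} made it periodic: the table $T(a,b)$ has one obstacle of size $a\times b$ centered at each point of $\ZZ^2$. This paper is about $T=T(1/2,1/2)$, the basic example of both \cite{HLT} and~\cite{De}.

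A particle launched at an angle $\theta\in(0,\pi/2)$ always has one of the four velocities $(\pm\cos\theta,\pm\sin\theta)$. This gives a flow $\phi^\theta_\tau$ on $T\times\{\pm1\}^2$. Let $d$ be the distance between positions in the plane. A point $x$ is \emph{recurrent} if $\liminf d(x,\phi^\theta_\tau(x))=0$ as $\tau\to+\infty$, and \emph{divergent} if $d(x,\phi^\theta_\tau(x))\to\infty$. As in~\cite{De}, the direction $\theta$ is called recurrent (resp.\ divergent) if almost every point is. We call it \emph{completely divergent} if every point whose forward orbit avoids the corners is divergent.

P.~Hubert, S.~Leli\`evre and S.~Troubetzkoy~\cite{HLT} proved that almost every direction of $T$ is recurrent. V.~Delecroix~\cite{De} constructed completely divergent directions on an infinite family of tables. On $T$ they are the slopes whose partial quotients are all even. His condition is only sufficient, and it leaves open the question of which directions diverge. We give a necessary and sufficient condition for complete divergence on $T$ (Theorem~\ref{thm:main}). In terms of ordinary continued fractions it has the following consequence.

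\begin{theorem}\label{thm:cf}
Let $\alpha=\tan\theta$ be irrational, with partial quotients $a_n$ and convergents $p_n/q_n$. Put
\[
a(\alpha)=\limsup_{n\to\infty,\ p_nq_n\ \mathrm{odd}}a_{n+1},
\]
and $a(\alpha)=0$ if $p_nq_n$ is odd for only finitely many $n$.
\begin{enumerate}
\item If $a(\alpha)\le2$, then $\theta$ is completely divergent.
\item If $a(\alpha)\ge4$, then a residual set of points is recurrent. If $a(\alpha)\ge7$, then $\theta$ is recurrent.
\item Both behaviors occur when $a(\alpha)=3$. The slope $(\sqrt{17}-1)/4$ is completely divergent and the slope $\sqrt{3/5}$ is recurrent.
\end{enumerate}
\end{theorem}

The fractions with odd numerator and odd denominator are the slopes in which all trajectories of $T$ are periodic~\cite{HLT}. So $a(\alpha)$ measures how well $\alpha$ is approximated by periodic slopes. The examples of~\cite{De} have no such convergent at all. Theorem~\ref{thm:cf} says how much approximation is compatible with divergence. For instance, every trajectory of golden slope diverges.

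Here is the idea of the proof. A particle can be in three kinds of square cells and has four possible velocities. We identify these twelve situations with the twelve pairs of unit vectors making an angle $\pi/6$ in a hexagonal pattern. A trajectory then becomes a polygonal line that follows arcs of dodecagons, and the dynamics commutes with a dihedral group of order $12$. The pieces into which renormalization cuts this line are all mirror symmetric. The line is simple if each piece stays in a certain cone, which we check by a finite system of linear inequalities. When these inequalities break down, a piece meets its own mirror image along a whole edge, and this produces returns.

The renormalization is a version of the continued fraction with even partial quotients~\cite{KL}. For an irrational $\alpha\in(0,1)$ write $1/(1-\alpha)=m+r$ with $m\ge1$ an integer and $0<r<1$. We say that $\alpha$ has \emph{digit} $\HH_m$, and we set
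\[
F(\alpha)=\frac{r}{1-r}\quad\text{if $m$ is odd},\qquad
F(\alpha)=\frac{1-r}{r}\quad\text{if $m$ is even}.
\]
If $\alpha>1$ and $1/\alpha$ has digit $\HH_m$, we say that $\alpha$ has digit $\VV_m$ and set $F(\alpha)=1/F(1/\alpha)$. In both cases $m$ is the \emph{index} of the digit. The \emph{expansion} of $\alpha$ is the sequence $d_0d_1d_2\ldots$ of the digits of $\alpha,F(\alpha),F^2(\alpha),\ldots$

\begin{definition}
The \emph{forbidden words} are
\begin{itemize}
\item the digits $\HH_m$ and $\VV_m$ with $m\ge5$,
\item $\HH_4\,w\,\VV_4$, where $w$ is any word in $\HH_1$ and $\VV_3$, possibly empty,
\item $\VV_4\,w\,\HH_4$, where $w$ is any word in $\VV_1$ and $\HH_3$, possibly empty.
\end{itemize}
A finite or infinite word is \emph{admissible} if it contains no forbidden word.
\end{definition}

Our main result is

\begin{theorem}\label{thm:main}
Let $\alpha=\tan\theta$ be irrational. If some tail of the expansion of $\alpha$ is admissible, then $\theta$ is completely divergent. Otherwise the recurrent points form a residual subset of the phase space.
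\end{theorem}

To pass to Lebesgue measure, attach to a finite word of digits $w=d_0\ldots d_{n-1}$ the fraction $F^{-n}(1)$ obtained along the inverse branches given by $w$. Let $q(w)$ be the sum of its numerator and its denominator, and let
\[
\delta=\inf\Big\{\gamma>0:\ \sum_{w\ \mathrm{admissible}}q(w)^{-2\gamma}<\infty\Big\}.
\]

\begin{theorem}\label{thm:dim}
A direction of quadratic irrational slope is either completely divergent or recurrent. The sets of completely divergent, of divergent and of non-recurrent directions all have Hausdorff dimension $\delta$, and $\delta\ge4/5$.
\end{theorem}

Two limitations should be stated. The hexagonal symmetry is special to $a=b=1/2$, and we prove nothing about other tables. Moreover, when forbidden words occur infinitely often, we prove recurrence of almost every point only under the extra assumption of Proposition~\ref{prop:measure}. The remaining slopes do not affect the dimension, but we do not decide which of them are recurrent.

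\medskip

Most earlier work concerns typical directions. On every table $T(a,b)$ and in almost every direction, the flow is recurrent~\cite{AH}, has diffusion rate $2/3$~\cite{DHL} and is not ergodic~\cite{FU}. Its invariant sets are studied in~\cite{Tu}, and diffusion rates in exceptional directions in~\cite{CHLP}. To our knowledge, a necessary and sufficient condition for complete divergence was not known on any table.

We borrow several ideas. Enclosing renormalized pieces of trajectory in nested convex sets is the method of~\cite{De}, where the sets are rectangles. Deducing recurrence from returns at infinitely many scales goes back to~\cite{HLT}. The bounded projection of Lemma~\ref{lem:bounded} is an elementary form of the stable direction used in~\cite{FU,Tu}. The linear maps of Lemma~\ref{lem:renorm} play the role of the action of the Veech group on homology, which A.~Pardo~\cite{Pa} computed for this table. Polygonal lines drawn from Sturmian words by rules similar to ours appear in the study of the Fibonacci word fractal~\cite{MD,HS}.

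\medskip

Section~\ref{sec:cocycle} turns the billiard into a drawing rule and renormalizes it. The first half of Theorem~\ref{thm:main} is proved in Sections~\ref{sec:simple} and~\ref{sec:table}, and the second half in Sections~\ref{sec:closed} and~\ref{sec:rec}. Section~\ref{sec:dim} computes the dimension. Section~\ref{sec:examples} contains the examples and completes the proof of Theorem~\ref{thm:cf}.

\section{The wind-tree cocycle and its hexagonal symmetry}\label{sec:cocycle}

\subsection{Cutting sequences}\label{sec:cutting}
Follow a line of irrational slope $\alpha>0$ through the unit grid, writing $h$ at each vertical line and $v$ at each horizontal line. The closure $\Omega(\alpha)\subset\{h,v\}^\ZZ$ of the set of these cutting sequences is the Sturmian subshift of slope $\alpha$. It is minimal and has a unique invariant probability measure $\mu$. It codes an irrational rotation: cylinders correspond to intervals of parallel lines, these intervals shrink as the cylinders get longer, and $\mu$ corresponds to Lebesgue measure. See \cite[Chapter~2]{Lo}.

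For the digit $\HH_m$, consider the palindromes $S_j=h(vh)^j$. We call $S_m$ the \emph{long stretch} and $S_{m-1}$ the \emph{short stretch}. Let $\sigma_{\HH_m}$ be the substitution that sends each letter $c$ to the stretch whose middle letter is $c$. So the long stretch is the image of $v$ for odd $m$, and of $h$ for even $m$. The substitution $\sigma_{\VV_m}$ is obtained by exchanging $h$ and $v$.

Let $d$ be the digit of $\alpha$. Cutting $u\in\Omega(\alpha)$ between all pairs of equal consecutive letters writes it, up to a shift, as $\sigma_d(u')$ with $u'\in\Omega(F(\alpha))$. Indeed, for $\alpha<1$ we first group each $hv$ into one letter, and then group each run of that letter with the following $h$. These are the usual desubstitutions of Sturmian words. The mean of $j$ over the stretches is $\alpha/(1-\alpha)=m-1+r$, so a proportion $r$ of them are long, and the new slope is $F(\alpha)$.

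We think of words in $\Omega(F^k(\alpha))$ as having \emph{level} $k$. A word of level $k$ is \emph{unfolded} to level $i<k$ by applying $\sigma_{d_i}\circ\dots\circ\sigma_{d_{k-1}}$. For $w=d_0\ldots d_{k-1}$ we write $\sigma_w=\sigma_{d_0}\circ\dots\circ\sigma_{d_{k-1}}$. Then $q(w)=|\sigma_w(hv)|$.

The digit $\HH_1$ replaces $1/\alpha$ by $1/\alpha-2$, so runs of $\HH_1$ are finite, and so are runs of $\VV_1$. Hence the unfolded lengths of both letters tend to infinity with the level. In particular, \emph{every finite factor is contained in the unfolding of a two-letter word of high enough level}.

\begin{lemma}\label{lem:cf}
With finitely many exceptions, the convergents $p_n/q_n$ with $p_nq_n$ odd correspond bijectively to the digits of index $m\ge2$, and $a_{n+1}=m-1$. The expansion of a quadratic irrational is eventually periodic.
\end{lemma}

\begin{proof}
Let $\vec h,\vec v\in\ZZ^2$ count the letters in the unfoldings to level $0$ of the two letters of level $k$. They form a basis, they are congruent to $(1,0)$ and $(0,1)$ modulo $2$, and they span a cone containing $(1,\alpha)$. Put $o=\vec h+\vec v$. If $d_k=\HH_m$, the next basis consists of $\vec h+(m-1)o$ and $\vec h+mo$. So this digit groups $m+1$ steps of the Farey algorithm, with mediants $o,\vec h+o,\dots,\vec h+mo$. Only $o$ has two odd coordinates. After its creation it stays in the basis for exactly $m-1$ steps. For $k\ge1$ it is therefore a convergent exactly when $m\ge2$, and the next partial quotient is then $m-1$.

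Up to inversion, $F^k(\alpha)$ lies on the orbit of $\alpha$ under the Farey algorithm. For quadratic $\alpha$ this orbit is finite, by Lagrange's theorem.
\end{proof}

\subsection{From the table to frames}
Dilate $T$ by $2$. The plane is then tiled by unit cells, which we index by $(X,Y)\in\ZZ^2$ so that the obstacles are the cells with $X$ and $Y$ both odd. Write $h$ or $v$ each time the particle reaches a vertical or horizontal side of its cell, whether it crosses or bounces. This gives a cutting sequence of slope $\alpha$. If $(\epsilon_1,\epsilon_2)$ are the signs of the velocity, the two letters act as follows.
\begin{itemize}
\item The letter $h$ adds $\epsilon_1$ to $X$ if $Y$ is even, and reverses $\epsilon_1$ if $Y$ is odd.
\item The letter $v$ adds $\epsilon_2$ to $Y$ if $X$ is even, and reverses $\epsilon_2$ if $X$ is odd.
\end{itemize}

Let $\zeta=\exp(i\pi/6)$. A \emph{frame} is a pair $(e,f)$ where $e$ is an odd power of $\zeta$ and $f=\zeta^{\pm1}e$. A \emph{state} is a frame together with a point $(A,B)$ of the lattice $\zeta\ZZ[\zeta^2]\times\ZZ[\zeta^2]\subset\CC^2$. The letters act on states by
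\begin{equation}\label{eq:action}
\begin{aligned}
h&:(A,B,e,f)\mapsto(A+e,\ B,\ e,\ e^2/f),\\
v&:(A,B,e,f)\mapsto(A,\ B+f,\ f^2/e,\ f).
\end{aligned}
\end{equation}
Thus each letter moves along one vector of the frame, and reflects the other vector across it.

\begin{proposition}\label{prop:frames}
Attach to a particle the frame
\[
e=\begin{cases}(\sqrt3\epsilon_1+i\epsilon_2)/2&Y\text{ even},\\ i\epsilon_2&Y\text{ odd},\end{cases}
\qquad
f=\begin{cases}(\epsilon_1+i\sqrt3\epsilon_2)/2&X\text{ even},\\ \epsilon_1&X\text{ odd}.\end{cases}
\]
The frame determines the velocity, and it evolves according to~\eqref{eq:action}. The increments of $X$ and $Y$ are those of $\frac2{\sqrt3}\Re A$ and $\frac2{\sqrt3}\Im B$.
\end{proposition}

\begin{proof}
By symmetry take $\epsilon_1=\epsilon_2=1$ and the letter $h$. If $Y$ is even, then $e=\zeta$ and $X$ increases by $1=\frac2{\sqrt3}\Re e$. The parity of $X$ changes, so $f$ switches between $\zeta^2$ and $1$, which is the reflection across $e$. If $Y$ is odd, then $e=i$, the cell does not change and $\epsilon_1$ is reversed. So $f$ goes from $\zeta^2$ to $\zeta^4$, which is again the reflection across $e$.
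\end{proof}

The reflections in the six lines $\RR\zeta^j$ generate a dihedral group of order $12$. It acts simply transitively on frames. Its action on states commutes with~\eqref{eq:action}, and so do the translations of $(A,B)$. This is the hidden symmetry: the rotation by $\pi/3$ permutes the three kinds of free cells.

It follows that a word which brings one state back to itself does so for every state. We call such a word \emph{closed}. Cyclic permutations of a closed word are closed. By Proposition~\ref{prop:frames}, a closed word returns the particle to its initial cell with its initial velocity.

\subsection{Rings and renormalization}
Given real \emph{lengths} $(s,t)$, the \emph{path} of a word, read from a given state, is the polygonal line through the successive points $sA+tB$. The letter $h$ draws the edge $se$ and the letter $v$ draws the edge $tf$. All Euclidean statements below are invariant under exchanging $h$ with $v$, $s$ with $t$, and $\HH$ with $\VV$.

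Suppose that $s,t>0$. Alternating letters turn by $\pi/6$, always in the same sense. They describe a convex dodecagon whose sides are alternately $s$ and $t$, which we call a \emph{ring}. Each edge of a path lies on a ring, obtained by continuing with alternating letters. The oriented edge and its ring determine the frame. The \emph{axis} of an edge is its perpendicular bisector, which is an axis of symmetry of the ring. Its \emph{normal} is the unit vector pointing from the center of the ring to its midpoint. Formula~\eqref{eq:action} amounts to the following drawing rule.
\begin{quote}
Two consecutive different letters lie on the same ring. Two consecutive equal letters are aligned, and their rings are symmetric about their common vertex.
\end{quote}
The rule is invariant under isometries and under time reversal. So the path of a palindrome of odd length is mapped to itself, with time reversed, by the reflection in the axis of its middle edge.

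Define $\ell_{-1}=-t$, $\ell_0=s$ and $\ell_{j+1}=\sqrt3\,\ell_j-\ell_{j-1}$, so that
\begin{equation}\label{eq:ell}
\ell_1=\sqrt3s+t,\quad \ell_2=2s+\sqrt3t,\quad \ell_3=\sqrt3s+2t,\quad \ell_4=s+\sqrt3t,\quad \ell_5=t.
\end{equation}
If the ring has circumradius $R$ and a side $h$ subtends the angle $2\beta$, then $\ell_j=2R\sin(\beta+j\pi/6)$. The word $S_j$ subtends the angle $2\beta+j\pi/3$. Hence its displacement is $\ell_j$ times the direction of its middle edge. If $O$ is the center of the ring and $n$ is the normal of the middle edge, the midpoint of the chord of $S_j$ is
\begin{equation}\label{eq:chord}
O+\tfrac12(\ell_{j+1}-\ell_{j-1})\,n.
\end{equation}
In particular, a side of length $\lambda$ is at distance $\kappa+\frac{\sqrt3}2\lambda$ from the center, where $\kappa$ is the other length.

\begin{lemma}\label{lem:renorm}
Let $d=\HH_m$ and $(s,t)\in\RR^2$. Among $\ell_{m-1}$ and $\ell_m$, let $s'$ be the one with even subscript and $t'$ the one with odd subscript.
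\begin{enumerate}
\item For every word $w$, joining the endpoints of the stretches in the path of $\sigma_d(w)$ with lengths $(s,t)$ gives the path of $w$ with lengths $(s',t')$. The word $w$ is closed if and only if $\sigma_d(w)$ is.
\item Let $s,t>0$ and $m\le5$, so that $s',t'>0$. Consider an edge of the path of $w$, with ring center $O'$ and normal $n'$, and let $\kappa\in\{s',t'\}$ be the length of the other letter. The corresponding stretch lies on a ring of center
\[
O=O'+2\kappa\,n'.
\]
Its middle edge has normal $n'$ if the stretch is long, and $-n'$ if it is short.
\end{enumerate}
\end{lemma}

\begin{proof}
Read $S_j$ from a frame $(e,\zeta^{-\epsilon}e)$, where $\epsilon=\pm1$. The stretch turns in the sense $\epsilon$, and its middle edge has direction $e_j=\zeta^{\epsilon j}e$. Its displacement is $\ell_je_j$, for all real $(s,t)$ by linearity. It ends with the frame $(e_{2j},e_{2j+1})$, which is the reflection of the initial frame across $e_j$. Now $e_{m-1}$ and $e_m$, taken in the order given by parity, form a frame. This new frame depends equivariantly on the old one, so the two stretches act on it by~\eqref{eq:action}. This gives the first statement. The assertion on closed words follows because $(s,t)\mapsto(s',t')$ is an invertible linear map.

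In the new frame the edge along $e_m$ turns in the sense $\epsilon$, and the edge along $e_{m-1}$ in the sense $-\epsilon$. This gives the normals. It remains to write the midpoint of the chord in two ways, using~\eqref{eq:chord}. For the long stretch,
\[
O+\big(\tfrac{\sqrt3}2\ell_m-\ell_{m-1}\big)n'=O'+\big(\ell_{m-1}+\tfrac{\sqrt3}2\ell_m\big)n'.
\]
For the short one,
\[
O-\big(\ell_m-\tfrac{\sqrt3}2\ell_{m-1}\big)n'=O'+\big(\ell_m+\tfrac{\sqrt3}2\ell_{m-1}\big)n'.\qedhere
\]
\end{proof}

Thus lengths chosen at one level determine lengths $(s_k,t_k)$ at all higher levels $k$.

\section{Divergent and recurrent cocycles}\label{sec:dynamics}

\subsection{Admissible expansions give simple paths}\label{sec:simple}
Here and in Section~\ref{sec:table} we assume that $d_Kd_{K+1}\ldots$ is admissible. Choose positive lengths at level $K$. For $k\ge K$, an edge of level $k$ unfolds to a piece of path of level $K$ with the same endpoints, which we call its \emph{arc}. The arc is symmetric about the axis of the edge. Its position relative to the edge and its ring depends only on $k$ and on the letter $c$.

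Let $O$ and $n$ be the ring center and the normal of the edge. For $i\in\ZZ$ put
\[
M_c(i)=\max_{z\in\text{arc}}\ \langle z-O,\zeta^in\rangle .
\]
This function of $i$ is even and $12$-periodic. Let $\lambda$ be the length of $c$ at level $k$, and let $\kappa$ be the length of the other letter $\bar c$. The inequalities that we propagate are
\begin{equation}\label{eq:inv}
\begin{gathered}
M_c(0)<2\kappa+\sqrt3\lambda,\qquad M_c(1)<2\lambda+\sqrt3\kappa,\qquad M_c(2)<\kappa+\sqrt3\lambda,\\
M_c(3)<\lambda,\qquad M_c(4)<0.
\end{gathered}
\end{equation}
The last one says that the arc lies in the open cone with vertex $O$, direction $n$ and half-angle $\pi/6$. It implies $M_c(5)<0$ and $M_c(6)<0$. We say that $c$ is \emph{thin} at level $k$ if
\[
M_c(0)<\kappa+\sqrt3\lambda,\qquad M_{\bar c}(1)<\kappa+\sqrt3\lambda,\qquad M_c(6)<-\kappa .
\]

\begin{lemma}\label{lem:inv}
Both letters satisfy~\eqref{eq:inv} at every level $k\ge K$. The letter $h$ is thin unless $d_K\ldots d_{k-1}$ ends with $\HH_4w$ for some word $w$ in $\HH_1,\VV_3$. The letter $v$ is thin unless it ends with $\VV_4w$ for some word $w$ in $\VV_1,\HH_3$.
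\end{lemma}

\begin{proof}
At level $K$ the arcs are segments, and
\[
M_c(i)=\big(\kappa+\tfrac{\sqrt3}2\lambda\big)\cos\tfrac{i\pi}6+\tfrac\lambda2\big|\sin\tfrac{i\pi}6\big|.
\]
So \eqref{eq:inv} holds and both letters are thin. Assume the lemma at level $k$. By symmetry let $d_k=\HH_m$. Admissibility gives $m\le4$, and shows that $v$ is thin if $m=4$.

Let $N_j(i)$ be defined like $M_c(i)$ for the union of the arcs of $S_j$, using the center of its ring and the normal of its middle edge. It is the maximum of the numbers $M_c(i-p)$ for $|p|\le j$, where $c=h$ if $p\equiv j \pmod 2$ and $c=v$ otherwise. Let $0\le i\le6$, and reduce each $i-p$ to the range $[0,6]$ by evenness and periodicity. The reduced arguments are at least $i-j$. By \eqref{eq:ell} and~\eqref{eq:inv}, the terms that can occur are as follows.
\begin{itemize}
\item If $i-j$ is even: $M_h(0),M_v(1)<\ell_3$, then $M_h(2),M_v(3)<\ell_1$, then negative terms. If $h$ is thin, all of them are less than $\ell_1$.
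\item If $i-j$ is odd: $M_v(0),M_h(1),M_v(2)<\ell_2$, then $M_h(3)<\ell_0$, then negative terms. If $v$ is thin, all of them are less than $\ell_4$.
\end{itemize}
We obtain the following strict upper bounds for $N_j(i)$. A value $[\,\cdot\,]_c$ is valid when $c$ is thin.
\[
\begin{array}{c|ccccccc}
 i&0&1&2&3&4&5&6\\ \hline
N_0&\ell_3\ [\ell_1]_h&\ell_2&\ell_1&\ell_0&0&0&0\ [\ell_{-1}]_h\\
N_1&\ell_2&\ell_3\ [\ell_1]_h&\ell_2&\ell_1&\ell_0&0&0\\
N_2&\ell_3&\ell_2&\ell_3&\ell_2&\ell_1&\ell_0&0\\
N_3&\ell_2\ [\ell_4]_v&\ell_3&\ell_2\ [\ell_4]_v&\ell_3&\ell_2&\ell_1&\ell_0\\
N_4&\ell_3&\ell_2\ [\ell_4]_v&\ell_3&\ell_2\ [\ell_4]_v&\ell_3&\ell_2&\ell_1
\end{array}
\]

Put $j=m-1$. By Lemma~\ref{lem:renorm}, the functions $M$ of level $k+1$ are
\[
M_{\rm long}(i)=N_m(i)+2\ell_j\cos\tfrac{i\pi}6,\qquad
M_{\rm short}(i)=N_j(6-i)+2\ell_m\cos\tfrac{i\pi}6 .
\]
Here $(\lambda,\kappa)=(\ell_m,\ell_j)$ for the long stretch and $(\ell_j,\ell_m)$ for the short one. Substituting, we find the conditions to be checked:
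\begin{enumerate}
\item[(a)] \eqref{eq:inv} for the long stretch:\\ $N_m(0),N_m(2)<\sqrt3\ell_m$, \ $N_m(1)<2\ell_m$, \ $N_m(3)<\ell_m$, \ $N_m(4)<\ell_j$.
\item[(b)] \eqref{eq:inv} for the short stretch:\\ $N_j(6),N_j(4)<\sqrt3\ell_j$, \ $N_j(5)<2\ell_j$, \ $N_j(3)<\ell_j$, \ $N_j(2)<\ell_m$.
\item[(c)] The long stretch is thin: \ $N_m(0)<\ell_{m+1}$, \ $N_j(5)<\ell_j$, \ $N_m(6)<\ell_j$.
\item[(d)] The short stretch is thin: \ $N_j(6)<\ell_{j-1}$, \ $N_m(1)<\ell_m$, \ $N_j(0)<\ell_m$.
\end{enumerate}
From~\eqref{eq:ell} we have $0<\ell_0<\ell_2$, $\ell_1<\ell_3<2\ell_1$, and $0<\ell_{p\pm1}<\sqrt3\ell_p$ for $1\le p\le4$. With these inequalities the table gives (a) and (b) for $m=1,2,3,4$, the bracketed values being used for $m=4$. It gives (c) for $m=1,2$, and for $m=3$ if $v$ is thin. It gives (d) for $m=2,3,4$, and for $m=1$ if $h$ is thin.

Recall that the long stretch is $v$ for odd $m$ and $h$ for even $m$. So at level $k+1$:
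\begin{itemize}
\item after $\HH_1$, the letter $v$ is thin, and $h$ is thin if it was;
\item after $\HH_2$, both letters are thin;
\item after $\HH_3$, the letter $h$ is thin, and $v$ is thin if it was;
\item after $\HH_4$, the letter $v$ is thin.
\end{itemize}
Together with the symmetric statements for $\VV_m$, this is the lemma at level $k+1$.
\end{proof}

\begin{proposition}\label{prop:simple}
With positive lengths at level $K$, the path of every sequence in $\Omega(F^K(\alpha))$ is simple.
\end{proposition}

\begin{proof}
Each arc has a midpoint, which lies on its axis and divides it into two halves. Call \emph{link} of a two-letter word of level $k$ the curve made of the second half of its first arc and the first half of its second arc. We prove by induction on $k$ that
\begin{enumerate}
\item[(i)] each arc meets its axis only at its midpoint;
\item[(ii)] the links of $hh$, $hv$, $vh$ and $vv$ are simple curves.
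\end{enumerate}
Both are clear for $k=K$. Assume them at level $k$.

By (i) and the cone condition, each half of an arc lies, apart from the midpoint, in an open sector of angle $\pi/6$ centered at the ring center. This sector is bounded by the normal of the edge and by that of the adjacent side of the ring. So a link of two different letters lies, apart from its endpoints, in the open sector between their normals. Two equal letters have parallel axes at distance $\lambda$. By (i) and $M_c(3)<\lambda$, their link lies, apart from its endpoints, strictly between these axes.

Half of a stretch with $2j+1$ letters consists of $j$ links followed by half an arc. They occupy consecutive sectors, of total angle $(j+1)\pi/6<\pi$, starting at the axis of the stretch. This proves (i) at level $k+1$.

A link of level $k+1$ has three parts: at most four links on a first ring, one link of two equal letters, and at most four links on a second ring. The middle part is simple and lies between two parallel axes. The first part is simple, because its links are simple and occupy distinct sectors. These sectors start at the first of the two axes and have total angle less than $\pi$. So the first part lies on the outer side of that axis. Likewise the third part is simple and lies on the outer side of the second axis. This proves (ii) at level $k+1$.

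Finally, the curve of a two-letter word is a link with half an arc attached at each end. These three simple curves lie in three consecutive sectors if the letters differ. They lie in the three regions bounded by two parallel axes if the letters are equal. So the curve is simple. Every finite factor of level $K$ is contained in the unfolding of such a word.
\end{proof}

\subsection{Back to the table}\label{sec:table}
Proposition~\ref{prop:simple} shows that a trajectory goes to infinity in the rank four lattice of points $(A,B)$. The table only sees two of the four coordinates, so we need to control the other two.

\begin{lemma}\label{lem:bounded}
There are lengths $(s^*,t^*)\ne(0,0)$ at level $K$ for which the paths of all sequences in $\Omega(F^K(\alpha))$ are bounded. They are not proportional to the lengths obtained at level $K$ from $(1,0)$, or from $(0,1)$, at level $0$.
\end{lemma}

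\begin{proof}
Let $d_k=\HH_m$, and suppose that $(\ell_{m-1},\ell_m)=\pm(x,-y)$ with $x,y\ge0$. Running the recurrence backwards, we find that $\pm(s_k,-t_k)$ equals
\[
(x,\ \sqrt3x+y),\quad(\sqrt3x+y,\ 2x+\sqrt3y),\quad(2x+\sqrt3y,\ \sqrt3x+2y),\quad(\sqrt3x+2y,\ x+\sqrt3y)
\]
for $m=1,2,3,4$ respectively. So $s_{k+1}t_{k+1}\le0$ implies $s_kt_k\le0$. By compactness there is $(s^*,t^*)\neq(0,0)$ such that $s_kt_k\le0$ for all $k\ge K$. For $\nu_k=|s_k|+|t_k|$, the same formulas give
\begin{equation}\label{eq:nu}
\nu_k=\nu_{k+1}+\sqrt3|s_k|\quad\text{if }m=1,\qquad \nu_k\ge2\nu_{k+1}\quad\text{if }m\ge2 .
\end{equation}

Let $\rho_k$ be the largest distance from a point of an arc of level $k$ to the nearer endpoint of that arc. A vertex of a stretch is within $|s_k|$ of one of its endpoints if $m=1$, and within $4\nu_k$ if $m\ge2$. By~\eqref{eq:nu}, $\rho_{k+1}\le\rho_k+8(\nu_k-\nu_{k+1})$. Hence $\rho_k\le9\nu_K$ for all $k$. Since also $\nu_k\le\nu_K$, the curves of two-letter words have uniformly bounded diameter, and all paths are bounded.

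The lengths coming from $(1,0)$ stay in $\ZZ\times\sqrt3\ZZ$, and those coming from $(0,1)$ stay in $\sqrt3\ZZ\times\ZZ$. Suppose that one of these sequences satisfies $s_kt_k\le0$ for all $k\ge K$. Then $\nu_k$ is non-increasing in a discrete set, so it is eventually constant. By~\eqref{eq:nu}, every late digit is then $\HH_1$ with $s_k=0$, or $\VV_1$ with $t_k=0$. In the first case $s_{k+1}=0$ and $t_{k+1}\ne0$, so the next digit is $\HH_1$ again. The second case is symmetric. This contradicts the finiteness of runs.
\end{proof}

\begin{proof}[Proof of the first half of Theorem~\ref{thm:main}]
Consider an infinite forward trajectory. After a finite prefix, its cutting sequence is the unfolding of a sequence of level $K$. Let $(A_n,B_n)$ be the successive lattice points of this sequence. They are pairwise distinct by Proposition~\ref{prop:simple}.

Let $(s^x,t^x)$ and $(s^y,t^y)$ be the lengths at level $K$ coming from $(1,0)$ and $(0,1)$. By Proposition~\ref{prop:frames} and Lemma~\ref{lem:renorm}, the cell occupied after $n$ letters of level $K$ is, up to additive constants,
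\[
X_n=\tfrac2{\sqrt3}\Re(s^xA_n+t^xB_n),\qquad Y_n=\tfrac2{\sqrt3}\Im(s^yA_n+t^yB_n).
\]
By Lemma~\ref{lem:bounded}, $s^*A_n+t^*B_n$ is bounded. By the second assertion of that lemma, a bound on $X_n$ then bounds $\Re A_n$ and $\Re B_n$, and a bound on $Y_n$ bounds $\Im A_n$ and $\Im B_n$. So $(X_n,Y_n)$ lies in a given bounded set for only finitely many $n$. A letter of level $K$ takes a bounded time, hence the trajectory diverges.
\end{proof}

\subsection{Forbidden words give closed words}\label{sec:closed}
Now let the expansion be arbitrary. Divide it into \emph{syllables}: the maximal runs of $\HH_1$, the maximal runs of $\VV_1$, and the single digits of index at least $2$. An \emph{overlap} is a word $cuc$, where $c$ is a letter and $cu$ is closed. Its two extreme letters are read from the same state.

\begin{lemma}\label{lem:overlap}
Consider an occurrence of a forbidden word, preceded by at least three syllables. There are positions $k\le l$, lying in this word or in the two syllables before it, with the following property. The digit $d_l$ has index at least $4$. The word $W$ of level $l$, formed by the long stretch of $d_l$ and the two letters on each side of it, unfolds to a word of level $k$ that contains an overlap.
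\end{lemma}

\begin{proof}
A long stretch of index $m\ge6$ has at least $13$ letters, so it goes all the way around its ring and contains an overlap. If the forbidden word is such a digit, we let $k=l$ be its position.

Otherwise we may assume by symmetry that the word is $\HH_5$ or $\HH_4w\VV_4$. Let $k$ be the last position before it with $d_k\ne\HH_1$. If $d_k$ has index at least $6$, take $l=k$. If not, let $l$ be the last position of the forbidden word, and choose any positive lengths at level $k$. They stay positive up to level $l$.

The word $W$ and all its unfoldings are palindromes with middle letter $v$. Their paths have a common mirror line $\Delta$. We follow the last two letters of $W$ down the levels. At a level with lengths $(s,t)$, we say that they are in one of the following positions if their unfolding contains the indicated edges. Here $n$ is a unit vector orthogonal to $\Delta$, and $\epsilon=\pm1$.
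\begin{itemize}
\item[(P)] An edge $h$ of normal $n$ and an edge $v$ of normal $\zeta^\epsilon n$, on a ring whose center $O$ satisfies $O+(t+\sqrt3s)n\in\Delta$.
\item[(Q)] An edge $v$ of normal $\zeta^\epsilon n$ and an edge $h$ of normal $\zeta^{2\epsilon}n$, on a ring whose center $O$ satisfies $O+tn\in\Delta$.
\item[(R)] An edge $v$ whose axis is $\Delta$.
\end{itemize}

We start at level $l$. Let $m$ be the index of $d_l$, and let $\ell$ be the length of the chord of its long stretch. The ring of this stretch is centered on $\Delta$, and its last vertex is at distance $\ell/2$ from $\Delta$. The next ring is its image by the symmetry about that vertex, so it is centered at distance $\ell$ from $\Delta$. Let $n$ point from this center towards $\Delta$. The first two edges on the new ring have normals $\zeta^{(m-3)\epsilon}n$ and $\zeta^{(m-4)\epsilon}n$. For $\HH_5$ we have $\ell=t$, which is position~(Q). For $\VV_4$ we have $\ell=t+\sqrt3s$, which is position~(P).

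Next we descend one level, from lengths $(s',t')$ to lengths $(s,t)$, using the second part of Lemma~\ref{lem:renorm}.
\begin{itemize}
\item \emph{Position (P), digit $\VV_3$ or $\HH_4$.} The edge $h$ unfolds to a long stretch with middle normal $n$. The center moves by $2t'n$, so its distance to $\Delta$ becomes $\sqrt3s'-t'$. For $\VV_3$ we have $(s',t')=(2s+\sqrt3t,\,\sqrt3s+2t)$. The distance is $t+\sqrt3s$, and we are in position~(P). For $\HH_4$ we have $(s',t')=(\ell_4,\ell_3)$. The distance is $t$, and we are in position~(Q).
\item \emph{Position (P) or (Q), digit $\HH_1$.} Here $(s',t')=(s,\,t+\sqrt3s)$. The edge $v$ unfolds to the long stretch $hvh$, with normals $n,\zeta^\epsilon n,\zeta^{2\epsilon}n$. The center moves by $2s\zeta^\epsilon n$, so its distance to $\Delta$ decreases by $\sqrt3s$. Both (P) and (Q) are preserved.
\item \emph{Position (Q), any other digit.} The edge $h$ unfolds to a stretch of at least three letters. The center moves by $2t'\zeta^{2\epsilon}n$, and lands on $\Delta$. The middle edge $h$ has normal $\pm\zeta^{2\epsilon}n$. So one of its neighbors has normal $\pm\zeta^{3\epsilon}n$, which is parallel to $\Delta$. We are in position~(R).
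\end{itemize}

Reading the digits from $d_{l-1}$ down to $d_k$, we therefore reach position~(R) at level $k$. The edge found there is not the middle one. The reflection in $\Delta$ preserves this edge and its ring, and reverses the edge. It also maps it, with time reversed, to the edge at the symmetric place in the palindrome. So the two edges coincide, with the same orientation and the same ring. This holds for all positive lengths at level $k$, hence the two edges are read from the same state.
\end{proof}

\subsection{Recurrence}\label{sec:rec}
Let $E_N$ be the set of $u\in\Omega(\alpha)$ for which there is $n\ge N$ such that $u_0\ldots u_{n-1}$ is closed and $u_i=u_{i+n}$ for $|i|\le N$. These sets are open and decreasing. Their intersection $E$ is shift invariant, because cyclic permutations of closed words are closed.

A point whose cutting sequence lies in $E$ is recurrent. Indeed, after $n$ letters it is back in its cell with the same velocity. The two passages have the same coding on a window of radius $N$, so the distance between them tends to $0$ as $N\to\infty$.

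An overlap $cuc$ of level $k$ unfolds to a word $CUC$ of level $0$ with $CU$ closed. Hence:
\begin{equation}\label{eq:marked}
\parbox{0.85\textwidth}{a sequence belongs to $E_N$ if its origin lies in the first $C$ of an occurrence of $CUC$, at distance more than $N$ from both ends of $C$.}
\end{equation}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:main}]
Forbidden words begin at arbitrarily late positions. By Lemma~\ref{lem:overlap}, overlaps occur in $\Omega(F^k(\alpha))$ for arbitrarily large $k$, and for them $|C|\to\infty$. By minimality, any given factor of $\Omega(\alpha)$ occurs in $C$ far from both ends, once $k$ is large. By~\eqref{eq:marked}, each $E_N$ is dense. Cylinders correspond to intervals of trajectories, so the points with cutting sequence in $E_N$ contain a dense open subset of the phase space. Thus the recurrent points form a residual set.
\end{proof}

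The \emph{context} of an occurrence of a forbidden word is the block of digits obtained by adding the three syllables before it and the syllable after it.

\begin{proposition}\label{prop:measure}
The direction $\theta$ is recurrent if infinitely many digits have index at least $8$, or if some fixed block occurs infinitely often as a context.
\end{proposition}

\begin{proof}
Say that a letter of level $k$ is \emph{marked} if it begins an overlap. Let $\eta_k$ be the measure of the set of $u\in\Omega(\alpha)$ whose origin lies in the unfolding of a marked letter of level $k$. By~\eqref{eq:marked}, $\mu(E_N)\ge\limsup\eta_k$ for every $N$. Since $\mu$ is ergodic, it suffices to show that $\limsup\eta_k>0$.

If $d_k$ has index at least $8$, each stretch has $2j+1$ letters with $j\ge7$. All but its last twelve letters are marked, so $\eta_k\ge(j-6)/(j+1)\ge1/8$ for one of the two values of $j$.

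Now fix a context, and take $k$ and $l$ from Lemma~\ref{lem:overlap}. Denote by $|c|$ the length of the unfolding to level $0$ of a letter $c$. Each occurrence of the long stretch $L$ of $d_l$ provides its own marked letter $c$ of level $k$. So $\eta_k$ is at least $|c|/|L|$ times the proportion of positions covered by copies of $L$. We bound both factors from below in terms of the context alone.

After a digit of index at least $2$, the ratio $|v|/|h|$ lies in $[1/2,2]$. The digit $\HH_1$ adds $2$ to this ratio, and $\VV_1$ adds $2$ to its inverse. So a maximal run of $\HH_1$ starts with a ratio at most $2$, and symmetrically for $\VV_1$. Hence at the end of a syllable the ratio is bounded above and below in terms of that syllable. Since $k$ comes after the first syllable of the context, all unfolded lengths of levels $k$ to $l+1$ are comparable, with constants depending only on the context.

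At the start of a syllable, the slope or its inverse lies in $(1/2,1)$ if the syllable is a digit of index at least $2$. It lies in $(1/(2p+2),1/(2p))$ if the syllable is a run of length $p$. The position $l+1$ starts a syllable of the context. So the frequency of $L$ among the letters of level $l+1$ is bounded below as well.
\end{proof}

The first assertion of Theorem~\ref{thm:dim} follows. By Lemma~\ref{lem:cf}, the expansion of a quadratic slope is eventually periodic. So either a tail is admissible, or some context occurs infinitely often.

\subsection{Hausdorff dimension}\label{sec:dim}
We use the coordinate $\xi=\alpha/(1+\alpha)\in(0,1)$, which is the frequency of $v$. The slopes whose expansion begins with $w$ are the irrational points of an interval $I_w$. This interval is the image of $(0,1)$ under a M\"obius map whose derivative has absolute value
\begin{equation}\label{eq:derivative}
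\big((1-\xi)|\sigma_w(h)|+\xi|\sigma_w(v)|\big)^{-2}.
\end{equation}
Call $w$ \emph{balanced} if its last digit begins a syllable. By the proof of Proposition~\ref{prop:measure}, the two lengths in~\eqref{eq:derivative} are then within a factor $4$ of each other, so $|I_w|\le25\,q(w)^{-2}$.

The function $q$ does not increase when we pass to a factor. With $D=|\sigma_w(h)|-|\sigma_w(v)|$, counting letters in the stretches gives
\begin{equation}\label{eq:q}
q(w\HH_m)=2m\,q(w)+D,\qquad q(w\VV_m)=2m\,q(w)-D,\qquad |D|<q(w).
\end{equation}
If $d$ has index at least $2$, both of its stretches contain both letters, and their unfolded lengths are within a factor $2$ of each other. Therefore
\begin{equation}\label{eq:mult}
q(wdw')\ge q(w)\,q(w'),\qquad q(wdw')\ge\tfrac13\,q(wd)\,q(w').
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{thm:dim}]
The three sets are nested. So it is enough to bound the smallest from below and the largest from above.

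\emph{Completely divergent directions have dimension at least $\delta$.} Let $0<\gamma<\delta$. There are arbitrarily large $Q$ such that at least $Q^{2\gamma}$ admissible words satisfy $Q\le q(w)<2Q$. For these words $3Q\le q(w\HH_2)\le10Q$, so none of the words $w\HH_2$ is a prefix of another. Their intervals are thus disjoint. The digit $\HH_2$ appears in no forbidden word, so every concatenation of the words $w\HH_2$ is admissible.

By~\eqref{eq:derivative}, a concatenation of $n$ of them has an interval of length at least $(10Q)^{-2n}$. Give equal mass to all these intervals. The mass distribution principle shows that the limit set has dimension at least $\gamma\log Q/\log(10Q)$. Its irrational points are completely divergent by Theorem~\ref{thm:main}. Let $Q\to\infty$ and $\gamma\to\delta$.

\emph{Non-recurrent directions have dimension at most $\delta$.} Let $\gamma>\delta$. Removing a prefix of the expansion is a M\"obius map and there are countably many prefixes, so we may pass to tails.

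An admissible expansion has infinitely many balanced prefixes. So for each $Q$, these expansions are covered by the intervals $I_w$ with $w$ admissible, balanced and $q(w)\ge Q$. The sum of the $|I_w|^\gamma$ tends to $0$ as $Q\to\infty$.

There remain the non-recurrent slopes with infinitely many forbidden words. By Proposition~\ref{prop:measure}, their indices are eventually at most $7$, and $q$ tends to infinity along their contexts. Call \emph{defect} the last digit of an occurrence of a forbidden word, and cut the expansion after every sixth defect. Each late piece has the form
\[
w_1c_1w_2c_2\ldots w_6c_6,
\]
where the $w_i$ are admissible and the $c_i$ are among the eight digits with index from $4$ to $7$. Let $\mathcal P$ be the set of all words of this form. The first inequality in~\eqref{eq:mult} gives
\[
\sum_{w\in\mathcal P}q(w)^{-2\gamma}\le\Big(8\sum_{w\ \mathrm{admissible}}q(w)^{-2\gamma}\Big)^6<\infty .
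\]
Choose $Q$ so that the terms with $q(w)\ge Q$ have a sum $\Sigma<9^{-\gamma}$.

No defect lies in the interior of a forbidden word. So the forbidden word ending at $c_5$ begins at $c_4$ or later, and its context lies inside the piece. Hence every late piece satisfies $q\ge Q$. A concatenation of $n$ such pieces is balanced. By the second inequality in~\eqref{eq:mult}, these concatenations satisfy
\[
\sum|I_w|^\gamma\le25^\gamma(9^\gamma\Sigma)^n,
\]
which tends to $0$. So the dimension is at most $\gamma$.

\emph{The bound $\delta\ge4/5$.} Every word in the seven digits $\HH_1,\dots,\HH_4,\VV_1,\VV_2,\VV_3$ is admissible. By~\eqref{eq:q} and convexity, the sum of $q(wd)^{-8/5}$ over these seven digits $d$ is at least $q(w)^{-8/5}$ times
\[
2\big(2^{-8/5}+4^{-8/5}+6^{-8/5}\big)+9^{-8/5}=1.02\ldots
\]
So the series defining $\delta$ diverges at $\gamma=4/5$.
\end{proof}

\section{Examples}\label{sec:examples}
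The first two items of Theorem~\ref{thm:cf} follow from Lemma~\ref{lem:cf}, Theorem~\ref{thm:main} and Proposition~\ref{prop:measure}. For the third, consider
\[
\frac{\sqrt{17}-1}4=[0;\overline{1,3,1}]\qquad\text{and}\qquad\sqrt{3/5}=[0;1,\overline{3,2}].
\]
The first number is fixed by $F$ and has the admissible expansion $\HH_4\HH_4\HH_4\ldots$, so it is completely divergent. The second is exchanged with its inverse by $F$ and has expansion $\HH_4\VV_4\HH_4\VV_4\ldots$, so it is recurrent. Both have $a(\alpha)=3$, and they differ by less than $0.007$.

The directions found in~\cite{De} on this table are those whose expansion uses only $\HH_1$ and $\VV_1$. A simple new example is the golden slope $(\sqrt5-1)/2$, with expansion $\HH_2\HH_2\HH_2\ldots$ Its substitution is $h\mapsto hvhvh$, $v\mapsto hvh$, so a letter of level $k$ lasts for a time comparable to $(2+\sqrt5)^k$. The lengths are transformed by
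\[
(s,t)\mapsto(2s+\sqrt3t,\ \sqrt3s+t),
\]
a positive matrix with leading eigenvalue $(3+\sqrt{13})/2$. So in the table, both the displacement and the diameter of a letter of level $k$ are comparable to the $k$-th power of this number. Every infinite trajectory of golden slope thus diverges, and the part of it travelled up to a large time $\tau$ has diameter comparable to $\tau^\omega$, where
\[
\omega=\frac{\log\big((3+\sqrt{13})/2\big)}{\log(2+\sqrt5)}=0.827\ldots
\]

\begin{thebibliography}{CHLP}
\bibitem[AH]{AH} A.~Avila, P.~Hubert, \emph{Recurrence for the wind-tree model}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 1--11.
\bibitem[CHLP]{CHLP} S.~Crovisier, P.~Hubert, E.~Lanneau, A.~Pardo, \emph{Diffusion rate in non-generic directions in the wind-tree model}, arXiv:2308.15121.
\bibitem[De]{De} V.~Delecroix, \emph{Divergent trajectories in the periodic wind-tree model}, J. Mod. Dyn. 7 (2013), 1--29; arXiv:1107.2418.
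\bibitem[DHL]{DHL} V.~Delecroix, P.~Hubert, S.~Leli\`evre, \emph{Diffusion for the periodic wind-tree model}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 1085--1110.
\bibitem[EE]{EE} P.~Ehrenfest, T.~Ehrenfest, \emph{Begriffliche Grundlagen der statistischen Auffassung in der Mechanik}, Encykl. d. Math. Wissensch. IV (1912).
\bibitem[FU]{FU} K.~Fr\k{a}czek, C.~Ulcigrai, \emph{Non-ergodic $\ZZ$-periodic billiards and infinite translation surfaces}, Invent. Math. 197 (2014), 241--298.
\bibitem[HW]{HW} J.~Hardy, J.~Weber, \emph{Diffusion in a periodic wind-tree model}, J. Math. Phys. 21 (1980), 1802--1808.
\bibitem[HS]{HS} T.~Hoffman, B.~Steinhurst, \emph{Hausdorff dimension of generalized Fibonacci word fractals}, arXiv:1601.04786.
\bibitem[HLT]{HLT} P.~Hubert, S.~Leli\`evre, S.~Troubetzkoy, \emph{The Ehrenfest wind-tree model: periodic directions, recurrence, diffusion}, J. Reine Angew. Math. 656 (2011), 223--244.
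\bibitem[KL]{KL} C.~Kraaikamp, A.~Lopes, \emph{The theta group and the continued fraction expansion with even partial quotients}, Geom. Dedicata 59 (1996), 293--333.
\bibitem[Lo]{Lo} M.~Lothaire, \emph{Algebraic combinatorics on words}, Cambridge University Press, 2002.
\bibitem[MD]{MD} A.~Monnerot-Dumaine, \emph{The Fibonacci word fractal}, preprint, 2009.
\bibitem[Pa]{Pa} A.~Pardo, \emph{Quantitative error term in the counting problem on Veech wind-tree models}, arXiv:1704.07428.
\bibitem[Tu]{Tu} Y.~Tumarkin, \emph{Invariant sets for the wind-tree model}, arXiv:2510.10760.
\end{thebibliography}

\end{document}
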